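\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M_{s,p,n}}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title[Ricci lower bounds and canonical blow-ups]{Ricci lower bounds and canonical blow-ups of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fano manifolds $\M$ which Fang obtained from the canonical blow-ups of Grassmann manifolds. We prove that the greatest Ricci lower bound of $\M$ has the exact order $r^{-1/2}$, uniformly in all parameters, where $r=\min\{s,n-s,p,n-p\}$. In particular, the conjectured K\"ahler-Einstein metric exists on no $\M$ with $r\geq324$. We also show that it exists on every $\M$ with $r\leq3$.
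\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<p,s<n$ and a splitting $\mathbb C^n=E_1\oplus E_2$ with $\dim E_1=s$. Sorting the Pl\"ucker coordinates according to this splitting gives a rational map
\[
G(p,n)\dashrightarrow\prod_k\mathbb P\left(\textstyle\bigwedge^{p-k}E_1\otimes\bigwedge^kE_2\right),
\]
where the zero summands are omitted. The closure of its graph is the canonical blow-up $\mathcal T_{s,p,n}$ of Fang (\cite{F}), and the closure of its image is denoted by $\M$. The latter is a wonderful variety of dimension $p(n-p)-1$ for $G=GL(E_1)\times GL(E_2)$. It has $r-1$ boundary divisors $\check D_2,\cdots,\check D_r$, where
\[
r:=\min\{s,n-s,p,n-p\}
\]
is called the {\it rank}. For $s=p$ one recovers the variety of complete collineations.

Fang proved that $-K_{\M}$ is ample (\cite[Theorem 1.21]{F}; see also \cite{F2}). By Yau's theorem, this says that the {\it greatest Ricci lower bound} (see \cite{Sz})
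\[
R(X):=\sup\big\{t\leq1\,\big|\,{\rm Ric}(\omega)\geq t\omega\text{ for some K\"ahler form }\omega\in c_1(X)\big\}
\]
is positive for $X=\M$. We determine its size.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for all $s,p,n$,
\[
\frac c{\sqrt r}\leq R(\M)<\frac{18}{\sqrt r}.
\]
\end{theorem}

Notice that neither bound involves the dimension, which is unbounded for each fixed $r$.

Delcroix (\cite{D1,D2}) reduced the existence of K\"ahler-Einstein metrics on a spherical Fano manifold to the position of a barycenter. Using this criterion, Fang, with an appendix by Chen, found such metrics on $\M$ when $r\leq2$ and on $\mathcal M_{p,p,2p}$ when $p\leq5$ (\cite[Corollary 1.27]{F}). He conjectured that they always exist (\cite[Conjecture 1.28]{F}). The conjecture fails for every triple of large rank.

\begin{corollary}\label{cor}
If $r\geq324$, then $\M$ is K-unstable and carries no K\"ahler-Einstein metric. Its $\delta$-invariant lies between $c/\sqrt r$ and $18/\sqrt r$.
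\end{corollary}

In the other direction, we extend the known range by one rank.

\begin{proposition}\label{three}
If $r\leq3$, then $\M$ carries a K\"ahler-Einstein metric.
\end{proposition}

\begin{remark}
We do not obtain a complete classification. Our results do not decide the existence for $4\leq r\leq323$, and we do not expect $324$ to be optimal. The constant $c$ comes from a compactness argument and is not explicit.
\end{remark}

\begin{remark}
Hwang, Kim and Park (\cite{HKP}) found horospherical Fano manifolds whose greatest Ricci lower bounds tend to zero. Hong, Hwang and Park (\cite{HHP}) applied Delcroix's criterion to infinite families of wonderful symmetric varieties and their blow-ups. For $\M$ the dimension of the moment polytope grows with $r$, and we estimate the barycenter without evaluating any integral.
\end{remark}

Let us explain the idea of the proof. The Duistermaat-Heckman measure of $\M$ is a one-dimensional log-gas. The vanishing orders along the boundary divisors form its height function, which is kept above a hard wall and is pulled towards it by a force of size $1/r$. Such an interface is expected to stay away from the wall for entropic reasons (see the survey \cite{V}). We show that its largest mean height has order $\sqrt r$, while K-semistability would force it to be at most $1$. The tools are borrowed from probability and analysis: integration by parts, as in the loop equations for log-gases (\cite{J}), the Brascamp-Lieb inequality, chaining, and a blow-up argument which leads to an obstacle problem of order three.

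In Section \ref{dh} we express $R(\M)$ through mean heights and collect the basic identities. The upper and lower bounds in Theorem \ref{main} are proved in Sections \ref{up} and \ref{low} respectively. Section \ref{rk3} treats the rank three.

\section{Basic properties of the Duistermaat-Heckman measure}\label{dh}

When $r=1$, $\M$ is homogeneous and $R(\M)=1$ (by convention if it is a point). So let $r\geq2$. By \cite[Remark 1.7]{F} we may assume $2p\leq n\leq2s$. Put $a:=s-p$ and $b:=|n-s-p|$. The notation $A\lesssim B$ means $A\leq CB$ for an absolute constant $C$.

\subsection{Mean heights}
For a sequence $v$ write $\nabla_iv=v_i-v_{i-1}$. Given $y=(y_1,\cdots,y_{r-1})$, set $y_k=1$ for all other $k\in\mathbb Z$, and
\[
x:=y-1,\qquad u_i:=\nabla_iy,\qquad t_i:=2i-1+u_i\quad(1\leq i\leq r).
\]
Let $P$ be the polytope defined by $y_k\geq0$ and $t_1\leq\cdots\leq t_r$. On $P$ we have $t_1=y_1\geq0$ and $t_r=2r-y_{r-1}\leq2r$. Define
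\[
W:=-2\sum_{i<j}\log(t_j-t_i)-\sum_iw(t_i),\qquad w(t):=a\log(a+t)+b\log(b+2r-t).
\]
Let $\mu$ be the probability measure on $P$ with density proportional to $e^{-W}$. It is log-concave. Denote its expectation by $\E$ and its $L^2$-norm by $\|\cdot\|$, and put
\[
m_k:=\E y_k,\qquad H:=\max_{0\leq k\leq r}m_k\geq1.
\]

\begin{proposition}\label{red}
$R(\M)=1/H$. Moreover, $\M$ is K\"ahler-Einstein if and only if $m_k<1$ for $1\leq k\leq r-1$.
\end{proposition}

\pf{Proposition \ref{red}}
The moment polytope of $-K_{\M}$ and its Duistermaat-Heckman measure are computed in \cite[Section 8.2]{F}. They become $P$ and $\mu$ when the coordinate along the weight $\chi_{k+1}$ used there is written as $1-y_k$. The second assertion is then Delcroix's criterion in the form given there.

Since $\M$ is wonderful, its $G$-invariant valuations are the monomial valuations with weights $c_k\geq0$ along the divisors $\check D_{k+1}$. Such a valuation has log discrepancy $\sum c_k$. It takes the value $q\sum c_ky_k$ on the irreducible summand of $H^0(-qK_{\M})$ indexed by $qy\in qP$. By Weyl's dimension formula, its expected vanishing order is $\sum c_km_k$. Hence the infimum $\delta_G$ of the ratio of these two numbers is $\min_{1\leq k<r}1/m_k$; this is a case of Golota's formula \cite[Proposition 5.4]{G}.

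When $\delta<1$, Zhuang (\cite[Theorem 1.2]{Z}) proved that $\delta$ is the infimum of the same ratio over divisors invariant under the automorphism group. Thus $\min\{1,\delta\}=\min\{1,\delta_G\}=1/H$. Finally, $R=\min\{1,\delta\}$ for Fano manifolds (\cite{BBJ,CRZ}).\epf

\subsection{Integration by parts}
Let $f_k\geq0$ be the value at $0$ of the density of $y_k$. The density of $\mu$ vanishes on the facets $t_i=t_{i+1}$. So the divergence theorem gives, for any Lipschitz vector field $X$ on $P$,
\begin{equation}\label{ibp}
\E\,\partial_XW=\E\,{\rm div}X+\sum_{k=1}^{r-1}f_k\,\E[X_k\,|\,y_k=0].
\end{equation}

Tangent vectors $v=(v_1,\cdots,v_{r-1})$ are extended by zero to $\mathbb Z$. For $1\leq i<j\leq r$ define
\[
Q_{ij}v:=\frac{\nabla_jv-\nabla_iv}{2(j-i)},\qquad z_{ij}:=\frac{t_j-t_i}{2(j-i)}=1+Q_{ij}x,\qquad e_{ij}:=\frac{2(z_{ij}-1)^2}{z_{ij}}.
\]
Notice that $2Q_{ij}v$ is an average of second differences of $v$. Put $\bar e_{ij}=\bar e_{ji}:=\E e_{ij}$ and $\bar e_i:=\sum_{j\neq i}\bar e_{ij}$. We also need the quantities
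\begin{gather*}
\varepsilon^0_k:=\frac1k+\frac1{r-k},\qquad \varepsilon_k:=\varepsilon_k^0-\frac{2a}{(a+2k)^2-1}-\frac{2b}{(b+2r-2k)^2-1},\\
\kappa_i:=\frac a{(a+t_i)(a+2i-1)}+\frac b{(b+2r-t_i)(b+2r-2i+1)},\\
\tau_i:=\sum_{j\in\mathbb Z\setminus[1,r]}\frac1{(i-j)^2},\qquad(\mathcal LU)_i:=\sum_{j\in\mathbb Z\setminus\{i\}}\frac{U_i-U_j}{(i-j)^2}.
\end{gather*}
One has $\frac57\varepsilon_k^0\leq\varepsilon_k\leq\varepsilon^0_k\leq2$ and $0\leq\kappa_i\leq\frac1i+\frac1{r+1-i}$. The Fourier symbol of $\mathcal L$ on $[-\pi,\pi]$ is $\pi|q|-q^2/2$, which lies between $0$ and $\pi|1-e^{\sqrt{-1}q}|$. Hence
\begin{equation}\label{symbol}
|\mathcal LU|_{\ell^2}\leq\pi|\nabla U|_{\ell^2}.
\end{equation}

\begin{lemma}\label{grad}
For every tangent vector $v$,
\begin{equation}\label{dW}
\partial_vW=\sum_k\varepsilon_kv_k+\mathcal F(v)+\sum_i\kappa_iu_i\nabla_iv,
\end{equation}
where
\begin{equation}\label{F}
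\mathcal F(v):=2\sum_{i<j}\Big(1-\frac1{z_{ij}}\Big)Q_{ij}v=\frac12\sum_{i=1}^ru_i(\mathcal L\nabla v-\tau\nabla v)_i-\sum_{i<j}e_{ij}Q_{ij}v.
\end{equation}
If all $v_k\geq0$, then $\partial_vW\leq\sum_k\varepsilon^0_kv_k+\mathcal F(v)$. Moreover,
\begin{equation}\label{total}
\sum_{i<j}\bar e_{ij}\leq r+1+2\log r.
\end{equation}
\end{lemma}

\pf{Lemma \ref{grad}}
Summation by parts gives $-2\sum_{i<j}Q_{ij}v=\sum_k\varepsilon_k^0v_k$. Therefore
\[
\partial_vW=\sum_k\varepsilon^0_kv_k+\mathcal F(v)-\sum_iw'(t_i)\nabla_iv.
\]
The last term equals $\sum_kv_k(w'(t_{k+1})-w'(t_k))$, which is non-positive for $v\geq0$ because $w$ is concave. Substituting $w'(t_i)=w'(2i-1)-\kappa_iu_i$ in that term yields (\ref{dW}). Formula (\ref{F}) follows from $1-1/z=(z-1)-(z-1)^2/z$.

Now take $X=x$. By (\ref{ibp}) we have $\E\,\partial_xW\leq r-1$. By (\ref{dW}) and $x\geq-1$ we have $\partial_xW\geq\sum e_{ij}-\sum\varepsilon_k^0$. This gives (\ref{total}).\epf

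\subsection{Moments}
We use two standard facts on a log-concave random variable $Z$ (see \cite[Chapter 2]{BGVV}):
\begin{equation}\label{borell}
(\E|Z|^q)^{1/q}\lesssim q\,\E|Z|\quad(q\geq1),\qquad\qquad\E Z^2\leq2(\E Z)^2\quad\text{if }Z\geq0.
\end{equation}
They apply to every affine function of $y$. In particular $\|y_k\|^2\leq2H^2$ and $\|x_k\|^2\leq2H^2$.

\begin{lemma}\label{mom}
Let $z=z_{ij}$ and $\bar e=\bar e_{ij}$, and let $g$ be an affine function of $y$. Then
\[
\|z-1\|^2\lesssim\bar e\,\E z,\qquad\E\big|(1-1/z)g\big|\lesssim(\sqrt{\bar e}+\bar e)\|g\|.
\]
\end{lemma}

\pf{Lemma \ref{mom}}
Put $\sigma=\E|z-1|$ and $\bar z=\E z$. Cauchy-Schwarz gives $2\sigma^2\leq\bar e\bar z$, and the first claim follows from (\ref{borell}).

The normalization of $z^{-2}\mu$ is still log-concave; let $\E'$ be its expectation. Then $\E z^{-2}=1/\E'z^2\leq(\E'z)^{-2}$, and $\bar z=\E'z^3/\E'z^2\lesssim\E'z$. Thus $\|1/z\|\lesssim1/\bar z$. H\"older's inequality and (\ref{borell}) give $\E|(1-1/z)g|\lesssim\sigma\|g\|/\bar z$. If $\bar z\geq1/2$, then $\sigma/\bar z\leq\sqrt{\bar e}$. Otherwise $\sigma>1/2$, and $\sigma/\bar z\leq2\sigma^2/\bar z\leq\bar e$.\epf

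\section{The upper bound for $R(\M)$}\label{up}

In this section we test (\ref{ibp}) against a smoothed and truncated copy of $y$.

\begin{proposition}\label{upper}
$r<324H^2$.
\end{proposition}

\pf{Proposition \ref{upper}}
Suppose that $r\geq324H^2$.

\step{Step 1 (the vector field)} Let $\beta(y)=y-y^2/(6H)$ for $0\leq y\leq3H$, and $\beta(y)=3H/2$ for $y\geq3H$. This function is concave and non-decreasing, and it satisfies $\beta'(y)\geq1-y/(3H)$ and $\beta(y)^2\leq8Hy/9$. Hence, for every $k$,
\[
\E\beta'(y_k)\geq\tfrac23,\qquad\E\beta(y_k)\leq\tfrac56H,\qquad\E\beta(y_k)^2\leq\tfrac89H^2.
\]

Put $L=\lceil20H\rceil\leq21H$. Let $(v_j)$ be the coefficients of $(1+\zeta+\cdots+\zeta^{L-1})^3$, shifted so that $v_0$ is a middle one. Then $v_0\geq3L^2/4$, $\sum v_j=L^3$, and $v_j=0$ unless $|j|\leq3L/2<r/10$. The nonzero second differences of $v$ are $1,-2,1$, each repeated $L$ times. Consequently
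\[
|\nabla v|_{\ell^1}\leq2L^2,\qquad|\nabla^2v|_{\ell^1}=4L,\qquad|\nabla^3v|_{\ell^1}=8.
\]

Let $J=\mathbb Z\cap[r/4,3r/4]$, so that $|J|$ differs from $r/2$ by at most $1$. Define
\[
X_k:=\sum_{l\in J}v_{k-l}\,\beta(y_l).
\]
Then $X\geq0$, and $X_k=0$ unless $0.15r<k<0.85r$. By (\ref{ibp}) and Lemma \ref{grad},
\begin{equation}\label{test}
0.248\,rL^2\leq\tfrac23v_0|J|\leq\E\,{\rm div}X\leq\E\sum_k\varepsilon_k^0X_k+\E\mathcal F(X).
\end{equation}

\step{Step 2 (the right-hand side)} For $|j|<r/10$, the convexity of $\varepsilon^0$ gives
\[
\sum_{l\in J}\varepsilon^0_{l+j}\leq\int_{0.248r+j}^{0.752r+j}\Big(\frac1\theta+\frac1{r-\theta}\Big)d\theta\leq\log\frac{0.752^2-0.01}{0.248^2-0.01}<2.4.
\]
Thus $\E\sum\varepsilon_k^0X_k\leq2HL^3$.

Next, $0\leq\beta\leq3H/2$ implies $\nabla^2X\geq-3HL$, so $-Q_{ij}X\leq\frac32HL$. The right side of (\ref{total}) is at most $1.04r$ for $r\geq324$. Hence
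\[
-\E\sum e_{ij}Q_{ij}X\leq1.56\,rHL.
\]

It remains to bound the first sum in (\ref{F}). Let $B=\big(\sum_{l\in J}\beta(y_l)^2\big)^{1/2}$. Within distance $2$ of the support of $X$ we have $\tau\leq9/r$ and $|\nabla\tau|\leq50/r^2$. By (\ref{symbol}), Young's inequality and $L/r\leq21/324$,
\[
|\nabla(\mathcal L\nabla X-\tau\nabla X)|_{\ell^2}\leq\Big(8\pi+\frac{36L}r+\frac{100L^2}{r^2}\Big)B\leq28B.
\]
Since $u=\nabla x$, summation by parts bounds the term in question by $14|x|_{\ell^2}B$. We have $\E|x|^2_{\ell^2}\leq2rH^2$ and $\E B^2\leq rH^2/2$. So its expectation is at most $14rH^2$.

Dividing (\ref{test}) by $rL^2$, we arrive at
\[
0.248\leq\frac{2HL}r+\frac{1.56H}L+\frac{14H^2}{L^2}\leq\frac{42}{324}+0.078+0.035<0.243.
\]
This is a contradiction.\epf

\section{The lower bound for $R(\M)$}\label{low}

In this section we prove the reverse estimate, in a slightly stronger form.

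\begin{proposition}\label{lower}
Assume that $H>1$ and $m_{k_0}=H$. Put $d=\min\{k_0,r-k_0\}$. Then $H\lesssim\sqrt d$.
\end{proposition}

\subsection{A priori estimates}
Put $N:=\lceil H^{7/10}\rceil$.

\begin{lemma}\label{slope}
$\|u_i\|\lesssim\sqrt H$. Consequently $\|t_j-t_i\|\lesssim|j-i|+\sqrt H$.
\end{lemma}

\pf{Lemma \ref{slope}}
Let $h=\lceil\sqrt H\rceil$. For $i\leq j\leq r$ we have $u_i\leq u_j+2(j-i)$. If $i+h-1\leq r$, averaging over $i\leq j<i+h$ gives $u_i\leq y_{i+h-1}/h+h$. Otherwise $t_i\leq2r$ gives $u_i\leq2h$. Symmetrically, $u_i\geq-y_{i-h}/h-h$ if $i\geq h$, and $u_i\geq-2h$ otherwise. Now use $\|y_k\|\lesssim H$.\epf

\begin{lemma}\label{energy}
For every interval $I\subset\{1,\cdots,r\}$,
\[
\sum_{i\in I}\bar e_i\lesssim|I|+N,\qquad\sum_{i\in I}\|u_i\|^2\lesssim N(|I|+N).
\]
\end{lemma}

\pf{Lemma \ref{energy}}
The second estimate follows from the first one and Step 1 below.

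\step{Step 1} We show that $\|u_i\|^2\lesssim N(1+\bar e_i)$. Choose an interval $J\subset\{1,\cdots,r\}$ containing $i$ with $\min\{N,r\}$ elements, and let $u_J$ be the average of $u$ over $J$. The sum telescopes, so $\|u_J\|\lesssim H/N\leq\sqrt N$; in fact $u_J=0$ if $|J|=r$. For $j\in J$, Lemmas \ref{mom} and \ref{slope} give
\[
\|u_i-u_j\|^2\lesssim|j-i|\cdot\E|t_j-t_i|\cdot\bar e_{ij}\lesssim|J|N\bar e_{ij}.
\]
Averaging over $j$, we obtain $\|u_i-u_J\|^2\lesssim N\bar e_i$.

\step{Step 2} Let $\Lambda=KN$, where the integer $K$ will be chosen at the end. The implied constants below do not depend on $K$. Set $\bar e_i=0$ outside $[1,r]$. Let $\mathcal E$ be the maximum of $\sum_{i\in I}\bar e_i$ over all sets $I$ of $\Lambda$ consecutive integers, and fix a maximizing $I$. Put $V^2=N+\mathcal E/K$. By Step 1, the sum of $\|u_i\|^2$ over any $\Lambda$ consecutive integers is $\lesssim\Lambda V^2$. Also $H/\Lambda\leq V$.

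Take $\chi:\mathbb Z\to[0,1]$ equal to $1$ on $I$, with $|\nabla\chi|\lesssim\Lambda^{-1}$ and $|\nabla^2\chi|\lesssim\Lambda^{-2}$. We require $\chi$ and $\nabla\chi$ to be supported in an interval $I'$ of length $\lesssim\Lambda$. Let $\eta=\chi^2$ and $X=\eta x$.

By (\ref{ibp}), $\E\,\partial_XW\leq\sum\eta_k\lesssim\Lambda$. In (\ref{dW}) we have $-\sum\varepsilon_kX_k\lesssim\Lambda$. Moreover,
\[
u_i\nabla_iX=(\nabla_i(\chi x))^2-x_ix_{i-1}(\nabla_i\chi)^2,
\]
which gives $-\E\sum\kappa_iu_i\nabla_iX\lesssim H^2\Lambda^{-2}\log(2\Lambda)\lesssim\Lambda$. Therefore
\begin{equation}\label{EF}
\E\mathcal F(X)\lesssim\Lambda.
\end{equation}

\step{Step 3} Write $\nabla_iX=\eta_iu_i+\xi_i$ with $\xi_i=x_{i-1}\nabla_i\eta$. Then
\[
Q_{ij}X=\max\{\eta_i,\eta_j\}(z_{ij}-1)+g_{ij}.
\]
Here $g_{ij}$ is affine in $y$, it vanishes unless $i$ or $j$ lies in $I'$, and
\[
\|g_{ij}\|\lesssim\frac{\|u_i\|+\|u_j\|}{\Lambda+j-i}+\frac{\|\xi_j-\xi_i\|}{j-i}.
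\]
We have $\|\xi_i\|\lesssim H/\Lambda$ and $\|\nabla_i\xi\|\lesssim\|u_{i-1}\|/\Lambda+H/\Lambda^2$. By Lemma \ref{slope}, it follows that $\|g_{ij}\|\lesssim1/K$. It also follows that, for $l\geq1$,
\[
\sum_i\|\xi_{i+l}-\xi_i\|^2\lesssim\min\{l^2,\Lambda^2\}\,V^2/\Lambda.
\]
In addition,
\[
\sum_{i\in I'}\sum_j\frac{\|u_i\|^2+\|u_j\|^2}{(\Lambda+|j-i|)^2}\lesssim V^2,
\]
as one sees by cutting the range of $j$ into blocks of length $\Lambda$. Hence $\sum\|g_{ij}\|^2\lesssim V^2$.

The first part of $Q_{ij}X$ contributes $\sum\max\{\eta_i,\eta_j\}\bar e_{ij}\geq\mathcal E/2$ to $\E\mathcal F(X)$. So (\ref{EF}), Lemma \ref{mom} and Cauchy-Schwarz yield
\[
\mathcal E\lesssim\Lambda+\sqrt{\mathcal E}\,V+\mathcal E/K\lesssim KN+\sqrt{\mathcal EN}+\mathcal E/\sqrt K.
\]
Taking for $K$ a large absolute constant, we conclude that $\mathcal E\lesssim N$. Covering an arbitrary interval by intervals of length $\Lambda$ finishes the proof.\epf

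\subsection{The blow-up limit}
Suppose that Proposition \ref{lower} is false. Then there is a sequence of triples $(r,a,b)$ along which $H^2/d\to\infty$. All limits in this subsection and the next are taken along this sequence.

The number $H-1$ is, up to sign, the sum of $\E u_i$ over an interval of length $d$. Lemma \ref{energy} thus gives $H^2\lesssim dN(d+N)$, and hence $d\gtrsim H^{3/5}$. Define
\[
\ell:=(H/\varepsilon_{k_0})^{1/3},
\]
which is comparable to $(Hd)^{1/3}$. Then
\begin{equation}\label{scales}
\ell=o(d),\qquad\sqrt H=o(\ell),\qquad\ell=o(H),\qquad\sqrt H/d=o(H/\ell^2).
\end{equation}

Let $m:\mathbb R\to[0,H]$ be the piecewise linear interpolation of $(m_k)$. By Lemma \ref{slope}, $|m'|\lesssim\sqrt H$. Let $|\partial|$ be the Fourier multiplier $|q|$ on $\mathbb R$, that is,
\[
|\partial|g(\theta)=\frac1\pi\int_0^\infty\frac{2g(\theta)-g(\theta+\sigma)-g(\theta-\sigma)}{\sigma^2}\,d\sigma.
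\]
For $\psi\in C_c^\infty(\mathbb R)$, the function $|\partial|^3\psi=-|\partial|\psi''$ is $O((1+|\theta|)^{-4})$. In this subsection the implied constants may depend on $\psi$ and $K$.

\begin{lemma}\label{eqn}
Fix $\psi\in C_c^\infty(\mathbb R)$ and $K>0$. Let $1\leq h\leq\ell$, $|\theta_1-k_0|\leq K\ell$, and $v_k=\psi((k-\theta_1)/h)$. Then
\[
\sum_k(f_k-\varepsilon_k)v_k=\frac\pi{2h^2}\int m(\theta_1+h\theta)\,|\partial|^3\psi(\theta)\,d\theta+O\Big(\frac{h+N}{h^2}+\frac{\sqrt H}d\Big).
\]
\end{lemma}

\pf{Lemma \ref{eqn}}
By (\ref{ibp}), $\sum f_kv_k=\E\,\partial_vW$. We expand the right side by (\ref{dW}) and (\ref{F}).

On the support of $\nabla v$ we have $\kappa_i,\tau_i\lesssim1/d$, by (\ref{scales}). Since $|\nabla v|_{\ell^1}\lesssim1$, the terms involving $\kappa$ and $\tau$ are $O(\sqrt H/d)$.

Next, $|Q_{ij}v|\lesssim h^{-2}$, and $Q_{ij}v$ vanishes unless $i$ or $j$ lies in a fixed interval of length $O(h)$. Lemma \ref{energy} gives $\sum\bar e_{ij}|Q_{ij}v|\lesssim(h+N)/h^2$.

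There remains $\frac12\sum\nabla_im\,(\mathcal L\nabla v)_i$. Write $\nabla_iv=h^{-1}g((i-\theta_1)/h)$, where $g(\theta)=h(\psi(\theta)-\psi(\theta-1/h))$. The function $g$ has uniformly bounded support and equals $\psi'+O(1/h)$ in $C^3$. At $\theta=(i-\theta_1)/h$, the quantity $h^2(\mathcal L\nabla v)_i$ is a Riemann sum of mesh $1/h$ for the integral defining $\pi|\partial|g(\theta)$. The integrand has total variation $O((1+|\theta|)^{-2})$. Therefore, whenever $\theta_1+h\theta\in[i-1,i]$,
\[
(\mathcal L\nabla v)_i=\pi h^{-2}|\partial|\psi'(\theta)+O\big(h^{-3}(1+|\theta|)^{-2}\big).
\]
After multiplication by $\nabla_im$ and summation, the error is $O(\sqrt H/h^2)$, which is $O(N/h^2)$. An integration by parts turns the main term into the stated integral.\epf

Define the rescaled objects
\[
\varphi_*(\theta):=\frac{m(k_0+\ell\theta)}H,\qquad\nu_*:=\frac{\ell^2}H\sum_kf_k\,\delta_{(k-k_0)/\ell}.
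\]

\begin{lemma}\label{limit}
Along a subsequence, $\varphi_*$ converges locally uniformly to a continuous function $\varphi:\mathbb R\to[0,1]$ with $\varphi(0)=1$, and $\nu_*$ converges vaguely to a Radon measure $\nu\geq0$. Moreover,
\begin{equation}\label{obst}
\int\psi\,d\nu=\int\psi\,d\theta+\frac\pi2\int\varphi\,|\partial|^3\psi\,d\theta\qquad\text{for all }\psi\in C^\infty_c(\mathbb R).
\end{equation}
\end{lemma}

\pf{Lemma \ref{limit}}
Near $k_0$ we have $|\nabla\varepsilon|\lesssim d^{-2}$. So $\varepsilon_k/\varepsilon_{k_0}\to1$ uniformly for $|k-k_0|=O(\ell)$. Apply Lemma \ref{eqn} with $h=\ell$ and $\theta_1=k_0$, and multiply by $\ell^2/H$. By (\ref{scales}), the pair $(\varphi_*,\nu_*)$ satisfies (\ref{obst}) up to $o(1)$. In particular $\nu_*$ is locally bounded. It remains to prove that $\varphi_*$ is locally equicontinuous.

By this local bound, the left side in Lemma \ref{eqn} is $O(H/\ell^2)$ for all $1\leq h\leq\ell$. Therefore
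\begin{equation}\label{wave}
\Big|\int m(\theta_1+h\theta)\,|\partial|^3\psi(\theta)\,d\theta\Big|\lesssim\frac{Hh^2}{\ell^2}+h+N.
\end{equation}
We sum these estimates over the scales, as in Calder\'on's reproducing formula. Choose an even $\psi$ with $\psi''(0)=-1/\pi$, and put $\Phi(\theta)=-\theta^{-1}|\partial|\psi'(\theta)$. Then $\Phi$ is smooth, $\Phi$ and $\Phi'$ are $O((1+|\theta|)^{-4})$, and $(\theta\Phi)'=|\partial|^3\psi$. Since the Hilbert transform of $|\partial|\psi'$ is $-\psi''$, we have $\int\Phi=-\pi\psi''(0)=1$.

Let $m^h(\theta_1)=\int m(\theta_1+h\theta)\Phi(\theta)\,d\theta$. Then $|m^1-m|\lesssim\sqrt H$, and $|h\,\partial_hm^h(\theta_1)|$ is the left side of (\ref{wave}). Fix $0<\gamma<1$ and integrate from $h=1$ to $h=\gamma\ell$. For $|\theta_1-k_0|\leq K\ell$ we get
\[
|m(\theta_1)-m^{\gamma\ell}(\theta_1)|\lesssim\gamma^2H+\ell+N\log\ell=\gamma^2H+o(H).
\]
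The function $m^{\gamma\ell}(k_0+\ell\theta)/H$ has Lipschitz constant $O(1/\gamma)$ in $\theta$. As $\gamma$ is arbitrary, the Arzel\`a-Ascoli theorem applies.\epf

\subsection{The contact set}

\begin{lemma}\label{contact}
$\varphi$ vanishes on the support of $\nu$.
\end{lemma}

\pf{Lemma \ref{contact}}
Let $\theta_0\in{\rm supp}\,\nu$ and $0<\gamma<1/4$. Let $B$ be the set of integers $k$ with $|k-k_0-\ell\theta_0|\leq\gamma\ell$.

\step{Step 1} We show that $\E\min_By=o(H)$. Put $F=\sum_{k\in B}f_k$. By Pr\'ekopa's theorem, the function $\sigma\mapsto\mu(\min_By\geq\sigma)$ is log-concave. At $\sigma=0$ it has value $1$ and right derivative $-F$. It is therefore bounded by $e^{-F\sigma}$, and $\E\min_By\leq1/F$. Since $\theta_0\in{\rm supp}\,\nu$, we have $\liminf F\ell^2/H>0$. Thus $1/F=O(\ell^2/H)=o(H)$.

\step{Step 2} We bound the increments of $\tilde y=y-m$. The Brascamp-Lieb inequality (\cite{BL}) states that ${\rm Var}(g)\leq\E\langle({\rm Hess}\,W)^{-1}dg,dg\rangle$. We have
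\[
{\rm Hess}\,W\geq2\sum_{i<j}\frac{(dt_j-dt_i)^2}{(t_j-t_i)^2}.
\]
So Cauchy-Schwarz gives, for any real coefficients $\lambda_{ij}$,
\begin{equation}\label{var}
{\rm Var}\Big(\sum_{i<j}\lambda_{ij}(t_j-t_i)\Big)\leq\frac12\sum_{i<j}\lambda_{ij}^2\|t_j-t_i\|^2.
\end{equation}

Let $\ell'$ be the power of $2$ in $[\ell,2\ell)$. Fix $k=k_0+O(\ell)$, and put $S_h=(\tilde y_{k+h}-\tilde y_k)/h$ for powers of two $h\leq\ell'$. Up to an additive constant, $S_{2h}-S_h$ is $(2h^2)^{-1}\sum(t_j-t_i)$, summed over $k<i\leq k+h<j\leq k+2h$. By (\ref{var}) and Lemma \ref{slope},
\[
\|S_{2h}-S_h\|\lesssim1+\sqrt H/h\qquad(h<\ell').
\]
Also $\|S_{\ell'}\|\lesssim H/\ell$. Summing over the scales, we obtain
\begin{equation}\label{incr}
\|\tilde y_{k+h}-\tilde y_k\|\lesssim hH/\ell+h\log(2\ell'/h)+\sqrt H.
\end{equation}

\step{Step 3} Let $k_1=\min B$, and let $h_1$ be the power of $2$ in $[2\gamma\ell,4\gamma\ell)$. For $k\in B$, the difference $\tilde y_k-\tilde y_{k_1}$ is a sum of dyadic increments, with at most one of each length $h\leq h_1$. There are $h_1/h$ possible increments of length $h$. By (\ref{borell}) with $q=1+\log(h_1/h)$, the expectation of the largest one is $\lesssim\log(2h_1/h)$ times the right side of (\ref{incr}). Hence
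\[
\E\max_{k\in B}|\tilde y_k-\tilde y_{k_1}|\lesssim\gamma H+\ell+\sqrt H\log^2\ell=\gamma H+o(H).
\]
Since $\E\tilde y_{k_1}=0$, Step 1 now gives $\min_Bm\lesssim\gamma H+o(H)$. Thus $\min_{|\theta-\theta_0|\leq\gamma}\varphi\lesssim\gamma$. Letting $\gamma\to0$, we get $\varphi(\theta_0)=0$.\epf

\subsection{A Liouville theorem}

\begin{lemma}\label{liou}
Let $\varphi:\mathbb R\to[0,1]$ be continuous and let $\nu\geq0$ be a Radon measure. Assume that (\ref{obst}) holds and that $\varphi$ vanishes on the support of $\nu$. Then $\varphi\equiv0$.
\end{lemma}

\pf{Lemma \ref{liou}}
Let $\eta=(1+\theta^2/\Lambda^2)^{-1}$ with $\Lambda>0$. First let $g$ be a real Schwartz function with $|g|\leq1$, and put $\Gamma=\eta g$. Then $\hat g=\hat\Gamma-\Lambda^{-2}\hat\Gamma''$. Plancherel's formula and integration by parts give
\[
\int\eta g\,|\partial|^3g\,d\theta=\frac1{2\pi}\int\Big(\frac{|q|^3}{\Lambda^2}|\hat\Gamma'|^2+\Big(|q|^3-\frac{3|q|}{\Lambda^2}\Big)|\hat\Gamma|^2\Big)dq.
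\]
The integrand can be negative only for $|q|<\sqrt3/\Lambda$, and $|\hat\Gamma|\leq\pi\Lambda$. Hence
\begin{equation}\label{pos}
\int\eta g\,|\partial|^3g\,d\theta\geq-\frac{9\pi}{2\Lambda^2}.
\end{equation}
By cutting off and dominated convergence, (\ref{pos}) holds for every smooth $g$ with $|g|\leq1$ and bounded derivatives.

Take $g=\rho*\varphi$, where $\rho\geq0$ is an even, compactly supported mollifier. Then (\ref{obst}) reads $\frac\pi2|\partial|^3g=\rho*\nu-1$, and (\ref{pos}) becomes
\[
\int\eta g\,d\theta\leq\int\rho*(\eta g)\,d\nu+\frac{9\pi^2}{4\Lambda^2}.
\]
Applying (\ref{obst}) to the translates of one bump function shows that $\nu([\theta,\theta+1])$ is bounded in $\theta$. So $\eta$ is $\nu$-integrable, and we may let $\rho$ tend to the Dirac mass. Since $\int\eta\varphi\,d\nu=0$, we obtain $\int\eta\varphi\,d\theta\leq9\pi^2/(4\Lambda^2)$. Now let $\Lambda\to\infty$.\epf

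\pf{Proposition \ref{lower}}
If the proposition were false, Lemmas \ref{limit} and \ref{contact} would produce a pair $(\varphi,\nu)$ as in Lemma \ref{liou} with $\varphi(0)=1$. This is impossible.\epf

\pf{Theorem \ref{main} and Corollary \ref{cor}}
Propositions \ref{upper} and \ref{lower} give $\sqrt r/18<H\lesssim\sqrt r$, and $R(\M)=1/H$ by Proposition \ref{red}. If $r\geq324$, then $H>1$. So $\delta(\M)=R(\M)<1$, which means that $\M$ is K-unstable. It has no K\"ahler-Einstein metric by Proposition \ref{red}.\epf

\section{The existence of K\"ahler-Einstein metrics in rank three}\label{rk3}

\pf{Proposition \ref{three}}
The case $r\leq2$ is \cite[Corollary 1.27]{F}. Let $r=3$. Reversing the indices exchanges $a$ and $b$. So, by Proposition \ref{red}, it suffices to prove that $m_1<1$ for all $a,b$.

Write $y=y_1\in[0,3]$, $t'=(9-y)/2$ and $\rho=(3+y)/2$. Then
\[
t_1=y,\qquad t_2=t'-\xi\rho,\qquad t_3=t'+\xi\rho,\qquad0\leq\xi\leq1.
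\]
In the coordinates $(y,\xi)$ the density of $\mu$ is proportional to
\begin{equation}\label{dens}
\xi^2(3+y)^3(3-y)^4\Big(1-\frac{\xi^2(3+y)^2}{9(3-y)^2}\Big)_+^2\,e^{\Omega},\qquad\Omega:=\sum_{i=1}^3w(t_i).
\end{equation}

\step{Claim} $\partial_y\Omega\leq4/(3+y)$ in the interior of $P$.

\step{Proof of Claim} We have $\partial_y\Omega=w'(y)-\frac{1+\xi}2w'(t_2)-\frac{1-\xi}2w'(t_3)$. For $\lambda\geq0$ and $0<\alpha\leq\alpha'$ we use the elementary bound
\[
\frac\lambda{\lambda+\alpha}-\frac\lambda{\lambda+\alpha'}\leq\frac{\sqrt{\alpha'}-\sqrt\alpha}{\sqrt{\alpha'}+\sqrt\alpha}.
\]

The function $a/(a+t)$ is convex and non-increasing, and $\frac{1+\xi}2t_2+\frac{1-\xi}2t_3\leq t'$. So the terms involving $a$ contribute at most
\[
\frac a{a+y}-\frac a{a+t'}\leq\frac{t'-y}{t'+3y}=\frac{9-3y}{9+5y}\leq\frac3{3+y}.
\]

Next, $6-t_2=(1+\xi)\rho$ and $6-t_3=(1-\xi)\rho$, and the function $\sigma\mapsto b\sigma/(b+\rho\sigma)$ is concave. So the terms involving $b$ contribute at most $\frac b{b+\rho}-\frac b{b+6-y}$. This is at most $1/(3+y)$ provided that $(6-y)/\rho\leq(4+y)^2/(2+y)^2$. The last condition holds because
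\[
(3+y)(4+y)^2-(12-2y)(2+y)^2=7y^2+3y^3\geq0.
\]
This proves the Claim.

\smallskip
By the Claim, the quotient of (\ref{dens}) by $(3+y)^7(3-y)^4$ is non-increasing in $y$ for each $\xi$. The same then holds for the marginal density of $y$. Chebyshev's integral inequality gives
\[
m_1\leq\frac{\int_0^3y(3+y)^7(3-y)^4\,dy}{\int_0^3(3+y)^7(3-y)^4\,dy}.
\]
To evaluate this, put $\theta=(3+y)/6$. We have
\[
\int_{1/2}^1\theta^7(1-\theta)^4\,d\theta=\frac{3302}{3960\cdot2^{12}},\qquad\int_{1/2}^1(13\theta-8)\,\theta^7(1-\theta)^4\,d\theta=2^{-13}.
\]
Hence
\[
m_1\leq\frac6{13}\Big(8+\frac{990}{1651}\Big)-3=\frac{20799}{21463}<1.
\]
This finishes the proof.\epf

\end{document}
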